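\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathfrak{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\LM}{LM}

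\begin{document}

\title[Verifying modular lifts of the adjoint ideal]{Verifying modular lifts of the
Gorenstein adjoint ideal of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular algorithm of B\"ohm, Decker, Laplagne, and Pfister for the Gorenstein
adjoint ideal of a curve $\Gamma$ over $\QQ$ rests on a theorem which is meant to
certify an ideal $I$ lifted from positive characteristic. We show that this theorem is
false as stated: it fails for a plane quartic with one tacnode.

We give a short, elementary proof of a corrected theorem. The missing hypothesis is that
the degree of $I^2+I(\Gamma)$ equals that of its counterpart in characteristic $p$. In
the original setting, this is necessary and sufficient for each of the original
conclusions. It also makes three of the five original hypotheses superfluous, including
the one which requires the delta invariant over $\QQ$.

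The proof consists of a length count in the local rings of the curve and a comparison of
Hilbert functions.
\end{abstract}

\maketitle

\section{Introduction}

Adjoint curves are the classical means of describing complete linear series on a
singular plane curve. Gorenstein \cite{Gorenstein} expressed the conditions imposed on
them through the conductors of the local rings, and Arbarello and Ciliberto \cite{AC}
introduced \emph{adjoint ideals} for curves $\Gamma$ in a projective space of any
dimension. The conductors define the largest of these ideals, the \emph{Gorenstein
adjoint ideal} $\GG(\Gamma)$.

B\"ohm, Decker, Laplagne, and Pfister \cite{BDLP} compute $\GG(\Gamma)$ one singular
point at a time. For curves over $\QQ$, they do so modulo several primes, lift the
results to an ideal $I$ in characteristic zero, and then test whether $I$ is correct.
The test is justified by the main theorem of their paper, \cite[Thm.~8.14]{BDLP},
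together with its supplement \cite[Rem.~8.16]{BDLP}; see also the account in
\cite{BadPrimes}. The argument given there combines the semicontinuity of the delta
invariant, the $\delta$-constant criterion for simultaneous normalization, the
semicontinuity of cohomology, and Riemann-Roch. The first two of these results are due
to Teissier \cite{Teissier} and Chiang-Hsieh and Lipman \cite{CL}, and have since been
generalized by Greuel and Pfister \cite{GP}.

The aim of this paper is a simpler proof. \emph{The theorem cannot be proved as it
stands, however, since it is false.}\footnote{All statements about \cite{BDLP} refer to
the arXiv version of May 2015. We have not compared it with later versions.} In
Example~\ref{ex:counter}, all of its hypotheses hold and all of its conclusions fail.
What we prove is the theorem with the additional hypothesis
\begin{equation}\tag{$*$}\label{eq:star}
\deg\big(I^2+I(\Gamma)\big)=\deg\big(I_p^2+I(\Gamma_p)\big),
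\end{equation}
where the index $p$ denotes reduction modulo $p$. No weaker addition will do: under the
original hypotheses, each of the original conclusions is equivalent to \eqref{eq:star}.
Moreover, \eqref{eq:star} can replace the original numerical test altogether. This
removes the computation of the delta invariant $\delta(\Gamma)$, which is reported in
\cite{BDLP} to be the costliest part of the verification.

Our proof uses none of the four results listed above. Its idea is to consider the number
\[
\eps(I)=\deg\big(I^2+I(\Gamma)\big)-2\deg I .
\]
This number is at most $\delta(\Gamma)$, with equality exactly for the adjoint ideals,
and it cannot decrease under reduction modulo $p$. Applied to $\GG(\Gamma)$, these two
facts give the semicontinuity of the delta invariant. Applied to $I$, they give the
theorem.

The ingredients have well-known precedents. For an ideal $J$ of a one-dimensional
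Cohen-Macaulay ring, the comparison of the length of $J/J^2$ with the multiplicity of
$J$ belongs to Lipman's theory of stable ideals \cite{Lipman}. Koura and Taniguchi
\cite{KT} obtain the delta invariant as the maximum of a related quantity, the first
Hilbert coefficient. H\"ubl and Swanson \cite[Sec.~4]{HS} use the lengths of the modules
$J/J^2$ along a chain of ideals to recognize the conductor of a unibranch singularity.
Verifying a modular result by comparing Hilbert functions is the method of Arnold
\cite{Arnold}. We are not aware of an earlier occurrence of the counterexample or of the
criterion \eqref{eq:star}.

We proceed as follows: Section~\ref{sec:adjoint} characterizes adjoint ideals in terms
of $\eps$. Section~\ref{sec:modular} treats reduction modulo $p$ and completes the proof
of the new criterion, Theorem~\ref{thm:main}. In Section~\ref{sec:original}, we state
the criterion of \cite{BDLP}, disprove it, and deduce its corrected form. The resulting
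test is summarized in Section~\ref{sec:algorithm}.

\section{Adjoint ideals and their squares}\label{sec:adjoint}

\begin{notation}\label{not:curve}
Let $k$ be a field, $S=k[X_0,\dots,X_r]$, and $\Gamma\subset\PP^r_k$ an integral curve
with homogeneous prime ideal $I(\Gamma)$ and normalization
$\overline\Gamma\to\Gamma$. We write $\ell=\dim_k$. For a closed point $P\in\Gamma$,
let $\OO_P$ be the local ring and $\overline{\OO}_P$ its normalization.

An \emph{ideal on $\Gamma$} is a homogeneous ideal $I\subset S$, not necessarily
saturated, with $I(\Gamma)\subsetneqq I$. It defines a nonzero ideal sheaf
$\II\subset\OO_\Gamma$ and, by pullback, an effective divisor $\Delta(I)$ on
$\overline\Gamma$. We consider the finite sums
\begin{gather*}
\deg I=\sum\nolimits_P\ell(\OO_P/\II_P),\qquad
\deg\Delta(I)=\sum\nolimits_P\ell(\overline{\OO}_P/\II_P\overline{\OO}_P),\\
\delta(\Gamma)=\sum\nolimits_P\ell(\overline{\OO}_P/\OO_P).
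\end{gather*}
The first is the value of the Hilbert function of $S/I$ in large degrees. Since
$I^2+I(\Gamma)$ is again an ideal on $\Gamma$, with stalks $\II_P^2$, we may set
\[
\eps(I)=\deg\big(I^2+I(\Gamma)\big)-2\deg I
=\sum\nolimits_P\ell(\II_P/\II_P^2)-\deg I.
\]
\end{notation}

\begin{definition}
An ideal $I$ on $\Gamma$ is \emph{adjoint} if $\II_P\overline{\OO}_P=\II_P$ for all $P$.
The \emph{Gorenstein adjoint ideal} $\GG(\Gamma)$ is the saturated ideal on $\Gamma$
whose stalk at each $P$ is the conductor
$\{a\in\OO_P\mid a\overline{\OO}_P\subset\OO_P\}$.
\end{definition}

The conductor is the largest common ideal of $\OO_P$ and $\overline{\OO}_P$. Hence,
$\GG(\Gamma)$ is adjoint and contains every adjoint ideal.

\begin{remark}
In \cite{BDLP}, a saturated ideal $I$ is called adjoint if, for $m\gg0$, its forms of
degree $m$ map onto $H^0(\overline\Gamma,\OO_{\overline\Gamma}(mH-\Delta(I)))$, where
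$H$ is the pullback of a hyperplane. This is the same notion. Indeed, for $m\gg0$, the
image and the target are the global sections of the $m$th twists of the coherent sheaves
$\II\subset\II\,\overline{\OO}$ on $\Gamma$, and these twists are globally generated.
\end{remark}

The second inequality below is \cite[Lem.~3.13]{BDLP}, where it is derived from
Riemann-Roch. The first is the bound of $\ell(J/J^2)$ by the multiplicity mentioned in
the introduction. We prove both.

\begin{proposition}\label{prop:length}
Every ideal $I$ on $\Gamma$ satisfies
\[
\eps(I)\;\le\;\deg\Delta(I)-\deg I\;\le\;\delta(\Gamma).
\]
If $I$ is adjoint, both inequalities are equalities. Otherwise, the second one is
strict.
\end{proposition}

\begin{proof}
Fix $P$, and write $A=\OO_P$ and $J=\II_P$. Computing $\ell(\overline A/J)$ in two ways,
we get
\[
\ell(\overline A/J\overline A)+\ell(J\overline A/J)=\ell(\overline A/A)+\ell(A/J).
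\]
Summing over $P$ gives the second inequality, and shows that it is an equality iff $I$
is adjoint.

For the first inequality, we may assume that $k$ is infinite. Indeed, passing from $k$
to $k(t)$ replaces each affine coordinate ring by a localization of a polynomial ring
over it. This preserves integrality, commutes with normalization, and leaves all four
numbers in the statement unchanged.

For each of the finitely many points of $\overline\Gamma$ over $P$, the elements of $J$
whose order at that point is not minimal form a proper $k$-subspace of $J$. Choose
$h\in J$ outside these subspaces, so that $h\overline A=J\overline A$. Computing
$\ell(\overline A/hJ)$ in two ways, we get
\[
\ell(\overline A/J)+\ell(J/hJ)=\ell(\overline A/h\overline A)+\ell(h\overline A/hJ).
\]
The outer terms are equal. As $hJ\subset J^2$, it follows that
\[
\ell(J/J^2)\le\ell(J/hJ)=\ell(\overline A/J\overline A).
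\]
If $I$ is adjoint, then $J=h\overline A$, so $J^2=hJ$, and equality holds. Now sum over
$P$.
\end{proof}

\section{Modular techniques}\label{sec:modular}

\begin{notation}\label{not:modular}
Let $p$ be a prime, $X=\{X_0,\dots,X_r\}$, $R=\QQ[X]$, and $R_p=\FF_p[X]$. For a
homogeneous ideal $J\subset R$, set $J_\ZZ=J\cap\ZZ[X]$, and let $J_p$ be the image of
$J_\ZZ$ in $R_p$. From now on, $\Gamma\subset\PP^r_\QQ$ is an integral curve such that
$I(\Gamma)_p$ is the prime ideal $I(\Gamma_p)$ of an integral curve
$\Gamma_p\subset\PP^r_{\FF_p}$. This is also assumed in \cite[Not.~8.1]{BDLP}.
\end{notation}

\begin{lemma}\label{lem:reduction}
For every homogeneous ideal $J\subset R$, the rings $R/J$ and $R_p/J_p$ have the same
Hilbert function. If $I$ is an ideal on $\Gamma$, then $I_p$ is an ideal on $\Gamma_p$,
and
\[
\deg I=\deg I_p,\qquad \eps(I)\le\eps(I_p).
\]
\end{lemma}

\begin{proof}
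Each graded piece of $\ZZ[X]/J_\ZZ$ is a finitely generated torsion free abelian group,
hence free. Tensoring with $\QQ$ and with $\FF_p$ gives the first claim. In particular,
$I(\Gamma_p)\subsetneqq I_p$ and $\deg I=\deg I_p$. Finally,
$I_p^2+I(\Gamma_p)\subset(I^2+I(\Gamma))_p$, so that
\[
\deg\big(I^2+I(\Gamma)\big)=\deg\big(I^2+I(\Gamma)\big)_p
\le\deg\big(I_p^2+I(\Gamma_p)\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:delta}
We have $\delta(\Gamma)\le\delta(\Gamma_p)$. In the case of equality,
$\GG(\Gamma)_p\subset\GG(\Gamma_p)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:length} and Lemma~\ref{lem:reduction},
\[
\delta(\Gamma)=\eps(\GG(\Gamma))\le\eps(\GG(\Gamma)_p)\le\delta(\Gamma_p).
\]
If equality holds, then $\GG(\Gamma)_p$ is adjoint, again by the proposition.
\end{proof}

\begin{theorem}\label{thm:main}
Let $I$ be an ideal on $\Gamma$ such that $I_p$ is an adjoint ideal of $\Gamma_p$. Then
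the following are equivalent:
\begin{enumerate}
\item[(a)] Condition \eqref{eq:star} holds, that is,
$\deg(I^2+I(\Gamma))=\deg(I_p^2+I(\Gamma_p))$.
\item[(b)] $I$ is an adjoint ideal of $\Gamma$, and $\delta(\Gamma)=\delta(\Gamma_p)$.
\item[(c)] $\deg\Delta(I)=\deg\Delta(I_p)$.
\end{enumerate}
If these conditions hold and $I_p=\GG(\Gamma_p)$, then $I=\GG(\Gamma)$.
\end{theorem}

\begin{proof}
Since $\deg I=\deg I_p$, Proposition~\ref{prop:length} and Corollary~\ref{cor:delta}
yield
\[
\eps(I)\le\deg\Delta(I)-\deg I\le\delta(\Gamma)\le\delta(\Gamma_p)
=\deg\Delta(I_p)-\deg I=\eps(I_p).
\]
Condition (a) says that all three inequalities are equalities. Each of (b) and (c) says
that the last two are. In that case, $I$ is adjoint, so the first is an equality as
well. This proves the equivalence.

If (b) holds and $I_p=\GG(\Gamma_p)$, then $I\subset\GG(\Gamma)$ and, by
Corollary~\ref{cor:delta},
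\[
I_p\subset\GG(\Gamma)_p\subset\GG(\Gamma_p)=I_p.
\]
Thus, $I$ and $\GG(\Gamma)$ have the same Hilbert function by
Lemma~\ref{lem:reduction}, and are equal.
\end{proof}

\section{The original criterion}\label{sec:original}

Fix a global monomial ordering, and write $\LM$ for leading monomials. A \emph{lift} is
a finite set $G\subset R$ of monic forms whose coefficients have denominators prime to
$p$. Its coefficientwise reduction is denoted by $G_p$. The sets reconstructed from
reduced Gr\"obner bases in \cite{BDLP} are of this kind.

\begin{lemma}\label{lem:GB}
If a lift $G$ is a Gr\"obner basis of $I=\langle G\rangle$, then
$I_p=\langle G_p\rangle$.
\end{lemma}

\begin{proof}
Clearly, $\langle G_p\rangle\subset I_p$. Since $\LM(G_p)=\LM(G)$, the Hilbert function
of $R_p/\langle G_p\rangle$ is bounded above by that of $R/I$, which is that of
$R_p/I_p$.
\end{proof}

\begin{notation}\label{not:original}
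Let $\Gamma$ have degree $n$. Let $G$ be a lift which is a Gr\"obner basis of a
saturated ideal $I$ on $\Gamma$ supported in $\Sing(\Gamma)$, and let $G(p)\subset R_p$
be the result of the computation modulo $p$. Let $g\in I$ be a form of degree $m$ whose
reduction $g_p$ is defined and not contained in $I(\Gamma_p)$. Write $\widetilde d(g_p)$
for the degree of the part of the effective divisor
$\operatorname{div}(g_p)-\Delta(I_p)$ which does not lie over $\Sing(\Gamma_p)$.
\end{notation}

In this setting, the hypotheses of \cite[Thm.~8.14]{BDLP} are:
\begin{enumerate}
\item[(H1)] $I(\Gamma)$ and $I(\Gamma_p)$ have the same leading monomials.
\item[(H2)] $G(p)$ is a Gr\"obner basis, and $\langle G(p)\rangle$ is adjoint for
$\Gamma_p$.
\item[(H3)] $G_p=G(p)$.
\item[(H4)] $\widetilde d(g_p)=nm-\deg\langle G(p)\rangle-\delta(\Gamma)$.
\item[(H5)] The linear series $|mH-\Delta(I)|$ is nonspecial.
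\end{enumerate}
Its conclusions are:
\begin{enumerate}
\item[(C1)] $\deg\Delta(I)=nm-\widetilde d(g_p)$.
\item[(C2)] $\deg\Delta(I)=\deg\Delta(I_p)$.
\item[(C3)] $I$ is an adjoint ideal of $\Gamma$.
\end{enumerate}
The supplement \cite[Rem.~8.16]{BDLP} asserts that $I=\GG(\Gamma)$ if, in addition,
$I_p=\GG(\Gamma_p)$. All four assertions fail in the following example.

\begin{example}\label{ex:counter}
Let $p$ be an odd prime and $N$ a nonzero multiple of $p$. Set $W=Y-NX$, and consider
the plane quartic $\Gamma$ defined by
\[
F=W^2Z^2-W^4-X^4\in\ZZ[X,Y,Z].
\]
Then $\Gamma_p$ is given by the same equation with $W=Y$.

We first describe both curves, working over any field $k$ of characteristic $\neq2$. By
Eisenstein's criterion at the prime $Z-W$, the polynomial $F$ is irreducible. Its
partial derivatives with respect to the coordinates $X,W,Z$ are $-4X^3$, $2WZ^2-4W^3$,
and $2W^2Z$, so $P=(0:0:1)$ is the only singular point. In the chart $Z=1$, with
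$v=w\sqrt{1-w^2}$, the completed local ring at $P$ is
\[
k[[x,v]]/\langle v^2-x^4\rangle\cong
\{(\alpha,\beta)\in k[[x]]\times k[[x]]\mid \alpha\equiv\beta\bmod x^2\}.
\]
Thus, $P$ is a tacnode with branches $w=\pm x^2+O(x^3)$, delta invariant $2$, and
conductor $\langle v,x^2\rangle=\langle w,x^2\rangle$. Both curves have geometric genus
$1$, and
\[
\GG(\Gamma)=\langle Y-NX,\,X^2\rangle,\qquad \GG(\Gamma_p)=\langle Y,\,X^2\rangle .
\]

Use the degree reverse lexicographic ordering with $Y>X>Z$. The reduced Gr\"obner basis
of $\GG(\Gamma_p)$ is $G(p)=\{Y,X^2\}$. Take
\[
G=\{Y,X^2\}\subset\QQ[X,Y,Z],\qquad I=\langle G\rangle,\qquad m=2,\qquad g=X^2 .
\]
Then $G$ is a Gr\"obner basis, and $I$ is saturated of degree $2$, with support $\{P\}$.
It contains $F$ since
\begin{equation}\label{eq:FmodY}
F\equiv X^2\big(N^2Z^2-(N^4+1)X^2\big)\bmod Y .
\end{equation}
In characteristic $p$, both generators of $I_p=\GG(\Gamma_p)$ have order $2$ on each
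branch. In characteristic zero, $y=Nx+w$ has order $1$ on each branch. Hence,
\[
\deg\Delta(I_p)=4,\qquad\text{whereas}\qquad\deg\Delta(I)=2 .
\]

Hypothesis (H1) holds since $\LM(F)=\LM(F_p)=Y^4$, and (H2) and (H3) are clear. As $g_p$
has order $2$ on each branch, we have $\widetilde d(g_p)=8-4=4=4\cdot2-2-2$, which is
(H4). The series $|2H-\Delta(I)|$ has degree $6$ on a curve of genus $1$, so (H5) holds
as well.

On the other hand, (C1) and (C2) both read $2=4$. Furthermore,
$\deg\Delta(I)-\deg I=0<\delta(\Gamma)$, so $I$ is not adjoint by
Proposition~\ref{prop:length}. In particular, $I\neq\GG(\Gamma)$.

Condition \eqref{eq:star} detects the error. By \eqref{eq:FmodY}, the stalk $\II_P$ is
generated by $y$, so $\deg(I^2+I(\Gamma))=4$. In contrast,
$I_p^2+I(\Gamma_p)=\langle Y^2,X^2Y,X^4\rangle$ has degree $6$.
\end{example}

\begin{remark}
The step which fails in \cite{BDLP} is the use of the semicontinuity of cohomology to
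obtain
\[
h^0\big(\overline{\Gamma_p},mH-\Delta(I_p)\big)\ge
h^0\big(\overline\Gamma,mH-\Delta(I)\big).
\]
In the example, this reads $4\ge6$. The subscheme defined by $I_\ZZ$ is flat over $\ZZ$,
but its preimage in the simultaneous normalization need not be. Here, on either branch,
the preimage is given by $\langle Nx,x^2\rangle\subset\ZZ_{\langle p\rangle}[[x]]$, and
the quotient by this ideal has $p$-torsion.
\end{remark}

\begin{remark}
The wrong ideal can be the actual output of the modular algorithm
\cite[Alg.~6]{BDLP}. Suppose that the primes drawn in its first round, including the
extra test prime, are odd and divide $N$. Then all modular results are $\{Y,X^2\}$, the
lift is $G$, and the final test is passed with $m=2$ and $g=X^2$. In fact, it is passed
with any $g\in I_\ZZ$ of degree $2$ whose coefficients $a$ of $X^2$ and $b$ of $YZ$
satisfy $a\not\equiv\pm b\bmod p$, since $g_p=(a\pm b)x^2+O(x^3)$ on the two branches.
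For a fixed curve and random primes, such a run is unlikely. The point is that the test
does not exclude it.
\end{remark}

Here is the corrected form of the theorem and of its supplement.

\begin{corollary}\label{cor:corrected}
With Notation~\ref{not:original}, suppose that \textup{(H2)}, \textup{(H3)}, and
\textup{(H4)} hold. Then
\[
\delta(\Gamma)=\delta(\Gamma_p),\qquad \deg\Delta(I_p)=nm-\widetilde d(g_p),
\]
and each of \textup{(C1)}, \textup{(C2)}, and \textup{(C3)} is equivalent to
\eqref{eq:star}. If \eqref{eq:star} holds and $I_p=\GG(\Gamma_p)$, then $I=\GG(\Gamma)$.
\end{corollary}

\begin{proof}
By (H2), (H3), and Lemma~\ref{lem:GB}, the ideal $I_p=\langle G(p)\rangle$ is adjoint.
By Lemma~\ref{lem:reduction}, the curve $\Gamma_p$ has degree $n$. Hence,
Proposition~\ref{prop:length}, Corollary~\ref{cor:delta}, and (H4) give
\begin{align*}
\widetilde d(g_p)\le nm-\deg\Delta(I_p)&=nm-\deg I_p-\delta(\Gamma_p)\\
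&\le nm-\deg I_p-\delta(\Gamma)=\widetilde d(g_p).
\end{align*}
This proves the two equalities. Given these, both (C1) and (C2) are condition (c) of
Theorem~\ref{thm:main}, and (C3) is condition (b). The theorem yields the remaining
claims.
\end{proof}

\begin{remark}\label{rem:almost-all}
For a fixed ideal $I$ on $\Gamma$, condition \eqref{eq:star} fails for only finitely
many $p$. Indeed, the finitely generated ideals $I_\ZZ^2+I(\Gamma)_\ZZ$ and
$(I^2+I(\Gamma))_\ZZ$ of $\ZZ[X]$ agree over $\QQ$. So they agree after inverting some
nonzero integer $c$, and have the same reduction whenever $p\nmid c$. Thus, for fixed
$\Gamma$ and $G$, the original statement is true with finitely many exceptional primes.
As Example~\ref{ex:counter} shows, these may include all the primes from which $G$ was
obtained.
\end{remark}

\section{The verification algorithm}\label{sec:algorithm}

Theorem~\ref{thm:main} involves none of (H1), (H4), and (H5), and it requires neither
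that $I$ be saturated nor that it be supported in $\Sing(\Gamma)$. This leads to
Algorithm~\ref{alg:verify}.

\begin{algorithm}[H]
\caption{Verification of a lift}\label{alg:verify}
\begin{algorithmic}[1]
\REQUIRE A curve $\Gamma$ and a prime $p$ as in Notation~\ref{not:modular}, the reduced
Gr\"obner basis $G(p)$ of $\GG(\Gamma_p)$, and a lift $G$ with $G_p=G(p)$.
\ENSURE \texttt{true} or \texttt{false}. If \texttt{true}, then
$\langle G\rangle=\GG(\Gamma)$.
\IF{$G$ is not a Gr\"obner basis \textbf{or} $I(\Gamma)\not\subset\langle G\rangle$}
\RETURN \texttt{false}
\ENDIF
\IF{$\deg(\langle G\rangle^2+I(\Gamma))\neq\deg(\langle G(p)\rangle^2+I(\Gamma_p))$}
\RETURN \texttt{false}
\ENDIF
\RETURN \texttt{true}
\end{algorithmic}
\end{algorithm}

If the first test is passed, then $I=\langle G\rangle$ satisfies $I_p=\GG(\Gamma_p)$ by
Lemma~\ref{lem:GB}. In particular, $I\neq I(\Gamma)$, so $I$ is an ideal on $\Gamma$,
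and correctness follows from Theorem~\ref{thm:main}. By Remark~\ref{rem:almost-all}, the
reduced Gr\"obner basis of $\GG(\Gamma)$ is rejected for only finitely many $p$.

\begin{remark}
The inequality ``$\le$'' in \eqref{eq:star} always holds. It is therefore enough to
exhibit a homogeneous ideal $J\supset I^2+I(\Gamma)$ with
$\deg J\ge\deg(I_p^2+I(\Gamma_p))$. As in \cite{Arnold}, a candidate for a Gr\"obner
basis of $J$ can be lifted along with $G$, and then checked by Buchberger's criterion
and division with remainder. A successful test also yields
$\delta(\Gamma)=\eps(I_p)$. We have not implemented the test and make no claim about
timings.
\end{remark}

\begin{remark}
The local to global method of \cite[Secs.~5, 6]{BDLP}, which supplies $\GG(\Gamma_p)$,
is not affected by Example~\ref{ex:counter}. It rests on the following formula. Let $A$
be the coordinate ring of an affine part of a curve, with singular points
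$P_1,\dots,P_s$, $s\geq1$. Let $A\subset\frac1{d_i}U_i\subset\overline A$ be modules,
with $U_i\subset A$ an ideal and $0\neq d_i\in A$, such that $\frac1{d_i}U_i$ agrees
with $\overline A$ at $P_i$. Their sum agrees with $\overline A$ at every maximal ideal,
and hence equals $\overline A$. So the conductor of $A$ is
$\bigcap_i(\langle d_i\rangle:_AU_i)$.
\end{remark}

\end{document}
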